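\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\w}{\omega}
\newcommand{\ES}{\emptyset}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\ltt}{\le_{\mathrm{tt}}}
\newcommand{\gtt}{\ge_{\mathrm{tt}}}
\newcommand{\ett}{\equiv_{\mathrm{tt}}}
\newcommand{\conv}{{\downarrow}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
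\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Characterizing SJT sets via a single random oracle]{Characterizing the strongly jump-traceable sets via a single random oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{computability, Demuth randomness, lowness, traceability, exact pair}
\subjclass[2020]{Primary: 03D32; Secondary: 03D28, 03D30}

\begin{abstract}
We construct a Demuth random set $Z$ such that a set is strongly jump-traceable if and only if it is computable from both halves of $Z$, and a $\Delta^0_3$ set is strongly jump-traceable if and only if it is computable from $Z$. The set $Z$ is $\Delta^0_4$, and no Demuth random set with these properties is $\Delta^0_3$. Thus one random oracle does the work of the infinite classes of oracles in the characterizations of Greenberg, Hirschfeldt, and Nies.

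We also remove the side hypotheses from those characterizations. A set is strongly jump-traceable if it is computable from all superlow members of a nonempty $\Pi^0_1$ class, or from all $1$-random sets whose jump has a prescribed truth-table degree above $\ES'$. In particular, an arbitrary set is strongly jump-traceable if and only if it is computable from every superhigh $1$-random set. This settles a problem of Diamondstone, Greenberg, and Turetsky.
\end{abstract}

\maketitle

\section{Background and motivation}

Strong jump-traceability, introduced by Figueira, Nies, and Stephan \cite{FNS}, says that a set is almost useless as an oracle: the values of its jump function can be confined to c.e.\ sets whose sizes grow as slowly as we please. The definition makes no mention of measure. It is therefore striking that the class can be recovered by asking which random oracles compute a given set. Throughout, ``random'' means Martin-L\"of random.

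Greenberg and Nies \cite{GN} proved that the c.e.\ strongly jump-traceable sets are computable from every random set that is truth-table reducible to $\ES'$. Greenberg, Hirschfeldt, and Nies \cite{GHN} then showed that a set computable from all superlow random sets is strongly jump-traceable, and that a c.e.\ set is strongly jump-traceable exactly if it is computable from all superhigh random sets. Diamondstone, Greenberg, and Turetsky \cite{DGT} proved that each strongly jump-traceable set lies below a c.e.\ one, which extended the superlow characterization to all sets. Greenberg, Miller, Nies, and Turetsky \cite{GMNT} showed that one can also use the fragments of Chaitin's $\Omega$ given by infinite computable sets of positions.

Each of these characterizations quantifies over infinitely many oracles, and in none of them can the oracles be replaced by finitely many from the same class. The situation for the larger class of $K$-trivial sets is different. There is one random set whose c.e.\ lower cone consists precisely of the c.e.\ $K$-trivial sets \cite{BGKNT,DM,HNS}.

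The natural place to look for such an oracle for strong jump-traceability is among the Demuth random sets. By Ku\v cera and Nies \cite{KN}, all c.e.\ sets below a Demuth random set are strongly jump-traceable. Greenberg and Turetsky \cite{GT} proved, by an intricate box-promotion construction, that every c.e.\ strongly jump-traceable set is below some Demuth random set. Their oracle depends on the given set, and they point out that no $\Delta^0_2$ Demuth random set serves for all of them. In \cite{Blog} it is asked whether there is even a \emph{weakly} Demuth random set above all c.e.\ strongly jump-traceable sets.

Our main result is that there is a Demuth random set above all of them. It can be made to compute no other set from any prescribed countable class, and its two halves form an exact pair for the ideal of strongly jump-traceable degrees. We also locate such oracles exactly in the arithmetical hierarchy.

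We then return to superlow and superhigh oracles. Two of the theorems in \cite{GHN} carry a hypothesis on the set $A$ being computed. The theorem on superlow members of an arbitrary $\Pi^0_1$ class assumes that $A$ is jump-traceable. The theorem on superhigh random sets assumes that $A$ is c.e., or at least superlow and jump-traceable. Whether the latter assumption can be dropped is left open in \cite{DGT}. The recent extension of these characterizations to SJT reducibility by Greenberg, Nies, and Turetsky \cite{GNT} is proved for $K$-trivial sets. We remove both hypotheses. We also show that two oracles suffice for any one rate of tracing, and that superlowness and superhighness are two instances of a statement about every possible truth-table degree of the jump.

\section{Overview}

We fix terminology, list the results from the literature that we use, and state our theorems. For general background see \cite{Nbook}.

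\subsection{Traceability and approximations}

An \emph{order function} is a computable, nondecreasing, unbounded function $h\colon\w\to\w\setminus\{0\}$. An \emph{$h$-trace} for a partial function $\psi$ is a uniformly c.e.\ sequence $\seq{V_x}$ with $|V_x|\le h(x)$ for all $x$ and $\psi(x)\in V_x$ for all $x\in\dom\psi$. When building a trace we may ignore finitely many $x$. A set $A$ is \emph{$h$-jump-traceable} if each $A$-partial computable function has an $h$-trace, and \emph{strongly jump-traceable} if this holds for all order functions $h$. These properties are closed downward under $\leT$.

A function is \emph{$\w$-c.a.} if it has a computable approximation with a computable bound on the number of changes. (The term in \cite{GHN} is ``$\w$-c.e.'') For sets, and for functions with computably bounded values, this is equivalent to being truth-table reducible to $\ES'$. A set $X$ is \emph{superlow} if $X'\ltt\ES'$, and \emph{superhigh} if $\ES''\ltt X'$. The \emph{halves} of $X=X_0\oplus X_1$ are $\pi_0X=X_0$ and $\pi_1X=X_1$.

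\subsection{Measure and randomness}

We write $\lambda$ for the uniform measure on $2^\w$, and $\lambda(\cC\mid\sigma)=2^{|\sigma|}\lambda(\cC\cap[\sigma])$. The $\Pi^0_1$ classes
\[ \cS_b=\{X : \forall n\; K(X\uh n)\ge n-b\} \]
increase with $b$, and their union is the class of random sets.

A \emph{Demuth test} is a sequence $\seq{\cU_n}$ of $\Sigma^0_1$ classes such that $\lambda\cU_n\le2^{-n}$ and an index for $\cU_n$ is an $\w$-c.a.\ function of $n$. A set is \emph{Demuth random} if, for each Demuth test, it belongs to only finitely many $\cU_n$. Such a set $Z$ is random and satisfies $Z'\leT Z\oplus\ES'$ \cite[Theorem 3.6.26]{Nbook}.

\begin{fact}\label{fact:K}\
\begin{enumerate}
\item Every $K$-trivial set is superlow, low for $K$, low for randomness, and computable from a c.e.\ $K$-trivial set \cite{Nies05}.
\item A set computable from both halves of a random set is $K$-trivial. This follows from van Lambalgen's theorem and the theorem of \cite{HNS} that bases for randomness are $K$-trivial.
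\end{enumerate}
\end{fact}

\subsection{Cost functions}

A \emph{monotone cost function} is a computable function $c(x,s)$ with non-negative rational values, nonincreasing in $x$ and nondecreasing in $s$. It is \emph{benign} if from a rational $q>0$ we can compute a bound on the length of all sequences $v_0<\dots<v_n$ with $c(v_i,v_{i+1})\ge q$ for each $i<n$. A set \emph{obeys} $c$ if it has a computable approximation $\seq{B_s}$ with $\sum_s c(x_s,s)<\infty$. Here $x_s$ is the least $x<s$ with $B_s(x)\ne B_{s-1}(x)$, and the term is omitted if there is no such $x$.

\begin{fact}\label{fact:sjt}
Let $A$ be strongly jump-traceable.
\begin{enumerate}
\item $A$ is $K$-trivial \cite{DG}.
\item $A$ obeys all benign cost functions, and is computable from a c.e.\ strongly jump-traceable set \cite{DGT}.
\item $A$ is computable from every superlow random set and from every superhigh random set \cite{GN,GHN,DGT}.
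\end{enumerate}
\end{fact}

\subsection{Characterizations by a single oracle}

The following theorem is proved in Sections \ref{sec:cover} and \ref{sec:single}.

\begin{theorem}\label{thm:single}
Let $\cA$ be a countable class of sets. There is a Demuth random set $Z=Z_0\oplus Z_1$ with the following properties.
\begin{enumerate}
\item A set is strongly jump-traceable if and only if it is computable from both $Z_0$ and $Z_1$.
\item A set in $\cA$ is strongly jump-traceable if and only if it is computable from $Z$.
\end{enumerate}
If $\cA$ is the class of $\Delta^0_3$ sets, we can take $Z\leT\ES'''$.
\end{theorem}

Demuth randomness implies weak Demuth randomness, so this answers the question in \cite{Blog}. Some restriction on the sets in (2) is needed, since $Z$ computes itself. The bound $\ES'''$ cannot be lowered, as we see by taking the index set argument of \cite[Section 2.7]{GHN} one level up.

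\begin{proposition}\label{prop:sharp}
No Demuth random set $Z\leT\ES''$ computes all c.e.\ strongly jump-traceable sets.
\end{proposition}

\begin{proof}
If $Z$ did, then by \cite{KN} the set $I=\{e:W_e\leT Z\}$ would be the index set of the c.e.\ strongly jump-traceable sets. This set is $\Pi^0_4$-complete by Ng \cite{Ng}. But $I$ is $\Sigma^0_3(Z)$, that is, $\Sigma^0_2(Z')$, and $Z'\leT Z\oplus\ES'\leT\ES''$. So $I$ is $\Sigma^0_4$, a contradiction.
\end{proof}

\subsection{Superlow and superhigh oracles}

The next two theorems are proved in Section \ref{sec:pairs}.

\begin{theorem}\label{thm:low}
Let $\cP$ be a nonempty $\Pi^0_1$ class, $h$ an order function, and $Y$ a superlow set. There is a superlow $X\in\cP$ such that every set computable from both $X$ and $Y$ is $h$-jump-traceable.
\end{theorem}

\begin{theorem}\label{thm:jump}
Let $\cP$ be a $\Pi^0_1$ class of positive measure, $h$ an order function, and $G\gtt\ES'$. There are $X_0,X_1\in\cP$ such that $X_0\oplus X_1$ is random,
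\[ X_0'\ett X_1'\ett(X_0\oplus X_1)'\ett G, \]
and every set computable from both $X_0$ and $X_1$ is $h$-jump-traceable.
\end{theorem}

The closest earlier result for a fixed $h$ is due to Greenberg \cite{Gr}, who found an $\w$-c.a.\ random set below which all \emph{c.e.}\ sets are $h$-jump-traceable. Letting $h$ vary, and taking $Y\in\cP$ by the superlow basis theorem, we obtain the following strengthening of \cite[Theorems 2.9 and 6.1]{GHN}.

\begin{corollary}\label{cor:all}
Each of the following implies that a set $A$ is strongly jump-traceable.
\begin{enumerate}
\item For some nonempty $\Pi^0_1$ class $\cP$, every superlow member of $\cP$ computes $A$.
\item For some $G\gtt\ES'$, every random set $X$ with $X'\ett G$ computes $A$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:char}
The following are equivalent for an arbitrary set $A$.
\begin{enumerate}
\item $A$ is strongly jump-traceable.
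\item $A$ is computable from every superhigh random set.
\item $A$ is computable from every superlow PA-complete set.
\end{enumerate}
\end{corollary}

\begin{proof}
Every superlow PA-complete set computes a random set, which is then superlow. So (1) implies (2) and (3) by Fact \ref{fact:sjt}(3). For the converses, use Corollary \ref{cor:all} with $G=\ES''$, and with the class of completions of Peano arithmetic.
\end{proof}

\begin{remark}
In general the oracles in Theorems \ref{thm:low} and \ref{thm:jump} must depend on $h$. A superlow or superhigh random set computes all c.e.\ sets obeying a certain benign cost function (\cite{GN} and \cite[Section 5]{GHN}). A finite sum of benign cost functions is benign, and each benign cost function is obeyed by a c.e.\ set that is not strongly jump-traceable \cite{GN}. So no finite family of such oracles can play the role of the pair in Theorem \ref{thm:single}.
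\end{remark}

\section{Bounded partial functions}\label{sec:bounded}

Call a partial function $\psi$ \emph{bounded} if $\psi(z)<2^z$ for all $z\in\dom\psi$. A superlow set need not be jump-traceable, but its bounded partial computable functions do have good approximations. The next lemma says that tracing these functions slowly enough is all we need. Its proof adapts the argument by which Figueira, Nies, and Stephan \cite{FNS} showed that strong superlowness implies strong jump-traceability.

\begin{lemma}\label{lem:bounded}
For each order function $h$ there is an order function $p$ such that, for every set $A$, if all bounded $A$-partial computable functions have $p$-traces, then $A$ is $h$-jump-traceable.
\end{lemma}

\begin{proof}
Let $g(n)=\min(n+1,\fl{h(n)^{1/3}})$. Using the Cantor pairing function, let $p(z)=g(n)$ for the least $n$ with $z\le\seq{n,n}$. Then
\[ p(\seq{x,m})\le g(\max(x,m))\le(m+1)g(x). \]
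Let $U$ be the optimal machine defining plain conditional complexity $C$, and let $\theta$ be $A$-partial computable. To compute $\psi(\seq{x,m})$, search for a string $q$ of length $m$ with $U(q,x)=\theta(x)$, and output the number below $2^m$ represented by the first one found. Then $\psi$ is bounded and $A$-partial computable, so it has a $p$-trace.

Let $x\in\dom\theta$ and $m=C(\theta(x)\mid x)$. Then $\psi(\seq{x,m})$ is defined. Given $x$, we can describe $\theta(x)$ by a self-delimiting code for $m$, followed by the position of $\psi(\seq{x,m})$ in the enumeration of its trace component. Hence
\[ m\le2\log(m+1)+\log\bigl((m+1)g(x)\bigr)+O(1), \]
and so $m\le2\log g(x)+O(1)$. Thus for almost all $x\in\dom\theta$, the value $\theta(x)$ lies in $\{y:C(y\mid x)<\fl{3\log g(x)}\}$. These sets are uniformly c.e.\ and have size at most $g(x)^3\le h(x)$.
\end{proof}

A sequence $\seq{f_i}$ of bounded partial functions is \emph{uniformly $\w$-c.a.} if the set $\{\seq{i,z,v}:f_i(z)=v\}$ is $\w$-c.a.

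\begin{lemma}\label{lem:lists}
Each of the following collections is contained in a uniformly $\w$-c.a.\ sequence of bounded partial functions:
\begin{enumerate}
\item the bounded $Y$-partial computable functions, for a fixed superlow set $Y$;
\item the bounded functions that are partial computable in some $K$-trivial set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f_i(z)=\Phi_i^Y(z)$ if this is defined and below $2^z$. The joint graph is c.e.\ in $Y$, and so is $\w$-c.a.

(2) By Fact \ref{fact:K}(1), such a function has the form $\psi=\Gamma^D$ with $D$ c.e.\ and low for $K$. The initial segment $\tau$ of $D$ used by a convergent computation $\Gamma^D(z)$ satisfies $K(\tau)\le K^D(\tau)+O(1)\le2\log z+O(1)$. So $K(\tau)<z$ for almost all $z\in\dom\psi$.

At stage $s$, guess that $\psi(z)=v$ if $\Gamma_s^{D_s}(z)=v<2^z$ by a computation using a segment $\tau$ with $K_s(\tau)<z$. Otherwise guess that $\psi(z)$ is undefined. Fewer than $2^z$ strings $\tau$ can ever qualify, and since $D$ is c.e., each qualifies on an interval of stages. So the guess changes at most $2^{z+1}$ times, and its limit is correct for almost all $z$. We correct the finitely many exceptions.

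Now list all programs for making guesses of this kind. Let $f_i(z)$ be the last guess made on input $z$ by the $i$th program before it diverges, makes an inadmissible guess, or exceeds $2^{z+1}$ changes. If it makes no guess, $f_i(z)$ is undefined. This sequence is as required.
\end{proof}

As a first application, we extend the theorem of Ku\v cera and Nies \cite{KN} from c.e.\ sets to superlow sets. The test we use is a form of theirs; see also \cite{Nies12}.

\begin{lemma}\label{lem:demuth}
Every superlow set computable from a Demuth random set is strongly jump-traceable.
\end{lemma}

\begin{proof}
Let $A\leT Z$, with $A$ superlow and $Z$ Demuth random. By Lemma \ref{lem:bounded}, it suffices to find a $p$-trace for $\psi$, given an order function $p$ and a bounded $A$-partial computable function $\psi$. Write $\psi=\Psi^Z$. Let $I_n=\{z:2^n\le p(z)<2^{n+1}\}$, and
\[ \cV_n=\{X:\Psi^X(z)=\psi(z)\text{ for all }z\in I_n\cap\dom\psi\}. \]
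By Lemma \ref{lem:lists}(1), an index for this $\Sigma^0_1$ class is an $\w$-c.a.\ function of $n$. Stopping the enumeration of $\cV_n$ before its measure exceeds $2^{-n}$ produces a Demuth test. Since $Z$ passes that test and belongs to every $\cV_n$, we have $\lambda\cV_n>2^{-n}$ for almost all $n$. For $z\in I_n$, let $V_z$ be the set of $v$ with $\lambda\{X:\Psi^X(z)=v\}>2^{-n}$. These sets are uniformly c.e., $|V_z|<2^n\le p(z)$, and $\psi(z)\in V_z$ for almost all $z\in\dom\psi$.
\end{proof}

\section{Two oracles suffice for each order function}\label{sec:pairs}

Theorems \ref{thm:low} and \ref{thm:jump} both come from the following proposition.

\begin{proposition}\label{prop:basis}
Let $\cP$ be a nonempty $\Pi^0_1$ class, $p$ an order function, and $\seq{f_i}$ a uniformly $\w$-c.a.\ sequence of bounded partial functions. Call a set $X$ \emph{good} if every $f_i$ that is $X$-partial computable has a $p$-trace.
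\begin{enumerate}
\item[(a)] $\cP$ has a good superlow member.
\item[(b)] Suppose that both halves of every member of $\cP$ lie in $\cS_b$, and let $G\gtt\ES'$. Then there is a good $X\in\cP$ with $X'\ltt G\ltt\pi_jX\oplus\ES'$ for both $j<2$.
\end{enumerate}
\end{proposition}

\subsection{Discussion}

As in \cite{GHN}, we combine the forcing of Jockusch and Soare \cite{JS} with attempts to diagonalize, and we extract a trace from an attempt that fails. In place of the golden run argument of \cite{GHN}, we count the possible histories of the construction. Each history contributes at most one value to a trace component. Strong requirements look much further ahead than weak ones, so that the choices made by weak requirements are few in comparison.

For (b) we use Ku\v cera coding \cite{Ku85}, arranged so that either half can decode on its own. This needs the following lemma.

\begin{lemma}\label{lem:split}
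Fix $b$. There is a computable function $r$ with the following property. If $c$ is an index for a nonempty $\Pi^0_1$ class $\cQ$, and both halves of every member of $\cQ$ lie in $\cS_b$, then there are $X,Y\in\cQ$ with $(\pi_jX)\uh r(c)\ne(\pi_jY)\uh r(c)$ for both $j<2$.
\end{lemma}

\begin{proof}
Suppose that $(\pi_jX)\uh n$ is the same string for all $X\in\cQ$. By compactness we can find that string from $c$, $j$, and $n$. Hence $n-b\le2\log(c+2)+2\log(n+2)+O(1)$. Let $r(c)$ be the least $n$ for which this inequality fails. Then each coordinate of the pair $((\pi_0X)\uh r(c),(\pi_1X)\uh r(c))$ takes at least two values as $X$ ranges over $\cQ$.

Take two such pairs with different first coordinates. If their second coordinates agree, take a third pair with a different second coordinate. It differs in both coordinates from one of the first two.
\end{proof}

\subsection{Histories}

For $e=\seq{a,i}$, the requirement $R_e$ tries to make $\Phi_a^X\ne f_i$. At stage $n\ge e$ it will examine the inputs $z\le\ell(e,n)$, for a computable function $\ell$ defined below.

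We define \emph{histories} $\eta$, together with indices for $\Pi^0_1$ classes $\cQ(\eta)$. The empty history has class $\cP$. A history of length $n$ is extended to one of length $n+1$ by making the following choices in order, each of which may shrink the class.
\begin{enumerate}
\item Either do nothing, or choose $e=\seq{a,i}\le n$, $z\le\ell(e,n)$, and $v<2^z$, and remove all $X$ with $\Phi_a^X(z)\conv=v$. In the second case we say that $R_e$ \emph{acts at stage $n$}.
\item Either do nothing, or remove all $X$ with $n\in X'$.
\item (Only in case (b).) Let $c$ be the index of the current class. Choose a string $\gamma$ of length $2r(c)$, and intersect the class with $[\gamma]$.
\end{enumerate}
We do not require $\cQ(\eta)$ to be nonempty.

For $e\le n$, let $H(e,n)$ be the finite set of histories of length $n+1$ in which none of $R_0,\dots,R_e$ acts at stage $n$. This set can be computed from the values $\ell(e',m)$ with $e'\le m<n$ and the values $\ell(e',n)$ with $e<e'\le n$. So we may define $\ell$ by recursion on $n$, and for fixed $n$ in the order $e=n,n-1,\dots,0$. We let $\ell(e,n)$ be the least number exceeding all earlier values such that
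\begin{equation}\label{eq:ell}
p(\ell(e,n))\ge|H(e,n)|.
\end{equation}

\subsection{Construction}

We choose histories $\eta_0\subset\eta_1\subset\cdots$, with $\eta_n$ of length $n$ and $\cQ(\eta_n)$ nonempty. At stage $n$ the three choices are made as follows.
\begin{enumerate}
\item Say that $R_e$, where $e=\seq{a,i}\le n$, \emph{requires attention} if it has not yet acted, and there are $z\le\ell(e,n)$ in $\dom f_i$ and $X\in\cQ(\eta_n)$ for which $\Phi^X_a(z)\conv=f_i(z)$ fails. If there is such an $e$, the least one acts, with the least such $z$ and $v=f_i(z)$. Otherwise do nothing.
\item Remove the $X$ with $n\in X'$, provided that this leaves the class nonempty.
\item (Only in case (b).) Find the least pair $(\gamma_0,\gamma_1)$ of strings of length $2r(c)$ that both have extensions in the current class, and that differ both in their even bits and in their odd bits. Such a pair exists by Lemma \ref{lem:split}. Choose $\gamma=\gamma_{G(n)}$.
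\end{enumerate}
By compactness, there is some $X\in\bigcap_n\cQ(\eta_n)$.

\subsection{Verification}

\begin{claim}
In case (a), $X'\ltt\ES'$. In case (b), $X'\ltt G\ltt\pi_jX\oplus\ES'$.
\end{claim}

\begin{proof}
There is a computable finite list of the histories of each length. So from $n$ we can compute a finite list of all questions that could be asked through stage $n$. Each concerns the emptiness of a $\Pi^0_1$ class, the joint graph of the $f_i$, or, in case (b), a bit of $G$. Hence $n\mapsto\eta_n$ is truth-table reducible to $\ES'$ in case (a), and to $G$ in case (b). We have $n\in X'$ exactly if we did nothing in step (2) of stage $n$. This gives the upper bounds on $X'$.

In case (b), given $\eta_n$, the oracle $\ES'$ can carry out stage $n$ up to finding $\gamma_0$ and $\gamma_1$. The set $\pi_jX$ extends the $j$th half of exactly one of these strings. This determines $G(n)$ and $\eta_{n+1}$. Again all possible questions lie on a computable finite list, so $G\ltt\pi_jX\oplus\ES'$.
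\end{proof}

\begin{claim}
$X$ is good.
\end{claim}

\begin{proof}
Suppose that $f_i=\Phi_a^X$, and let $e=\seq{a,i}$. For $n\ge e$ and $\ell(e,n)<z\le\ell(e,n+1)$, enumerate $V_z$ as follows. For each $\eta\in H(e,n)$, search for a number $v$ such that $\Phi_a^Y(z)\conv=v$ for all $Y\in\cQ(\eta)$. This is a $\Sigma^0_1$ condition by compactness. Put the first $v$ found for $\eta$ into $V_z$. By \eqref{eq:ell}, $|V_z|\le p(z)$.

The requirement $R_e$ never acts, since otherwise $\Phi_a^X\ne f_i$. Each requirement acts at most once. So for large $n$, none of $R_0,\dots,R_e$ acts at stage $n$ or at stage $n+1$. Then $\eta_{n+1}\in H(e,n)$, and $R_e$ does not require attention at stage $n+1$. Thus for each $z\le\ell(e,n+1)$ in $\dom f_i$, all members $Y$ of the nonempty class $\cQ(\eta_{n+1})$ satisfy $\Phi_a^Y(z)=f_i(z)$. Hence $f_i(z)\in V_z$ for almost all $z\in\dom f_i$.
\end{proof}

This proves Proposition \ref{prop:basis}.

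\begin{proof}[Proof of Theorem \ref{thm:low}]
Take $p$ from Lemma \ref{lem:bounded}, $\seq{f_i}$ from Lemma \ref{lem:lists}(1), and $X$ from Proposition \ref{prop:basis}(a). If $A\leT X,Y$, then each bounded $A$-partial computable function is among the $f_i$ and is $X$-partial computable. So it has a $p$-trace, and $A$ is $h$-jump-traceable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
Take $p$ from Lemma \ref{lem:bounded} and $\seq{f_i}$ from Lemma \ref{lem:lists}(2). For large $b$, the $\Pi^0_1$ class $\{X\in\cS_b:\pi_0X,\pi_1X\in\cP\cap\cS_b\}$ has positive measure. Proposition \ref{prop:basis}(b) gives a good member $X=X_0\oplus X_1$ with
\[ G\ltt X_j\oplus\ES'\ltt X_j'\ltt X'\ltt G. \]
A set $A\leT X_0,X_1$ is $K$-trivial by Fact \ref{fact:K}(2). So its bounded partial computable functions are among the $f_i$, and we finish as before.
\end{proof}

\section{Computing from a limit of approximations}\label{sec:cover}

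\subsection{Discussion}

Greenberg and Nies \cite{GN}, recasting an argument of Ku\v cera \cite{Ku86}, attached to each $\w$-c.a.\ random set a benign cost function which ensures computability from that set. A Demuth random set is not $\w$-c.a., but we can obtain one as a limit of $\w$-c.a.\ sets $Y^0,Y^1,\dots$, where the approximation to $Y^m$ copies the approximation to $Y^{m-1}$ on the first $d_m$ bits. We show that such a limit computes a given strongly jump-traceable set, provided that each $d_m$ is large enough.

The reduction cannot know the sequence, so it follows all finite guesses at it. A tree of guesses is also used in \cite{GT}. Our guesses pay for their errors by means of cost functions. A guess pays only for errors that occur beyond its own depth $d_m$, and passes the others to its predecessor. The only demands placed on the sequence are lower bounds on the $d_m$, and this is why we will be able to meet the demands of all strongly jump-traceable sets at once.

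\subsection{Fans}

An \emph{$\w$-approximation} is a uniformly computable sequence $y=\seq{y_t}$ in $2^\w$ such that the number of changes of $y_t\uh k$ is computably bounded in $k$.

\begin{definition}
A \emph{fan} over an $\w$-approximation $y$ is a sequence $F=\seq{F^d}_{d<\w}$ of $\w$-approximations, with computability and bounds on changes uniform in $d$, such that $F^d_t\uh d=y_t\uh d$ for all $d$ and $t$.
\end{definition}

For a sequence $u=\seq{u_s}$ in $2^\w$ and $x\le t$, let $k_u(x,t)$ be the greatest $k\le x$ such that $u_s\uh k$ is constant for $x\le s\le t$. For $t<x$ let $k_u(x,t)=x$. Then
\[ c_u(x,t)=2^{-\fl{k_u(x,t)/2}} \]
is nonincreasing in $x$ and nondecreasing in $t$. For a sequence $B=\seq{B_s}$ in $2^\w$, put
\[ \mathrm{cost}_u(B,t)=\sum_{1\le s\le t}c_u(x_s,s), \]
where $x_s$ is the least $x<s$ with $B_s(x)\ne B_{s-1}(x)$, and the term is omitted if there is none. This quantity depends only on $u_s\uh t$ and $B_s\uh t$ for $s\le t$.

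Say that $(B,M)$ \emph{suits} a set $A$ and a fan $F$ if $B$ is a computable approximation to $A$, $M<\w$, and $\mathrm{cost}_{F^d}(B,t)\le M$ for all $d$ and $t$. It is important that $B$ and $M$ do not depend on $d$.

\begin{lemma}\label{lem:suit}
If $A$ is strongly jump-traceable and $F$ is a fan, then some pair suits $A$ and $F$.
\end{lemma}

\begin{proof}
Let $c(x,t)=\max_d c_{F^d}(x,t)$. For $d\ge x$, the sequence $\seq{F^d_s\uh x}_s$ does not depend on $d$. So the maximum can be taken over $d\le x$, and $c$ is a monotone cost function.

Given $q>0$, choose $N$ with $2^{-\fl{N/2}}<q$. If $N\le v<w$ and $c(v,w)\ge q$, then for some $d$ the string $F^d_s\uh N$ changes at a stage in $(v,w]$. As before, we may take $d\le N$. The total number of such changes is computably bounded in $N$. So $c$ is benign, and $A$ obeys $c$ by Fact \ref{fact:sjt}(2).
\end{proof}

Fix an effective injective coding $\seq{\cdots}$ of finite sequences of numbers.

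\begin{proposition}\label{prop:cover}
Let $A$ be strongly jump-traceable, let $y^0$ be an $\w$-approximation, and let $0=d_0<d_1<\cdots$. Suppose that for each $m\ge1$:
\begin{enumerate}
\item $F_m$ is a fan over $y^{m-1}$, and $y^m=F_m^{d_m}$;
\item $(B^m,M_m)$ suits $A$ and $F_m$, and $e_m$ codes a pair of indices for $F_m$ and $B^m$;
\item $d_m\ge M_m$ and $d_m\ge\seq{e_1,d_1,\dots,e_{m-1},d_{m-1},e_m}$.
\end{enumerate}
Let $Y^m=\lim_t y^m_t$ and $Z=\bigcup_m Y^m\uh d_{m+1}$. If $Z$ is random, then $A\leT Z$.
\end{proposition}

Note that $Z$ is well defined, because $Y^{m+1}\uh d_{m+1}=Y^m\uh d_{m+1}$. The rest of this section proves the proposition. By Lemma \ref{lem:suit}, applied to the fan all of whose members are $y^0$, fix a computable approximation $B^0$ to $A$ with $\mathrm{cost}_{y^0}(B^0,t)\le M_0$ for all $t$.

\subsection{The reduction}

A \emph{node} is any sequence of numbers $\nu=(a_1,b_1,\dots,a_m,b_m)$ with $0<b_1<\dots<b_m$ and $b_l\ge\seq{a_1,b_1,\dots,a_{l-1},b_{l-1},a_l}$ for each $l\le m$. Its \emph{depth} is $d_\nu=b_m$. Its predecessor $\nu^-$ is obtained by deleting the last two entries. The number $a_m$ codes indices for two partial computable functions, which we read as a purported fan $F$ and a purported approximation $B^\nu$. We let $u^\nu=F^{d_\nu}$. The empty node, or \emph{root}, has depth $0$, and we assign to it $u^\nu=y^0$ and $B^\nu=B^0$. There are at most $d+1$ nodes of depth $d$.

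Every stage is \emph{valid} for the root. A stage $t$ is valid for another node $\nu$ if:
\begin{itemize}
\item $t\ge d_\nu$, and $t$ is valid for $\nu^-$;
\item for all $s\le t$, the strings $u^\nu_s\uh t$ and $B^\nu_s\uh t$ are defined, and $u^\nu_s\uh d_\nu=u^{\nu^-}_s\uh d_\nu$;
\item $\mathrm{cost}_{u^\nu}(B^\nu,t)\le d_\nu$.
\end{itemize}
Validity is a c.e.\ relation. The stages valid for $\nu$ form an interval, which may be empty or infinite.

A pair $(\sigma,\tau)$ of strings of the same length $n$ is an \emph{axiom} if there are a node $\nu$ and a stage $t\ge n$ valid for $\nu$ such that
\[ \sigma=u^\nu_t\uh n,\qquad\text{and}\qquad\tau=B^\mu_t\uh n\ \text{ for every node }\mu\subseteq\nu. \]
The set of axioms is c.e.

To account for incorrect axioms we define a Solovay test relative to $A$. For $t$ valid for $\nu$, let $x_\nu(t)$ be the least $x<t$ with $B^\nu_t(x)\ne A(x)$, if there is one. Let $E$ be the set of triples $(\nu,x,k)$ such that, for some $t$ valid for $\nu$,
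\[ x=x_\nu(t)\qquad\text{and}\qquad k=k_{u^\nu}(x,t)\ge d_\nu. \]
The set $E$ is c.e.\ in $A$. To each $(\nu,x,k)\in E$ we attach the string $u^\nu_x\uh k$.

\subsection{Verification}

\begin{claim}\label{cl:weight}
$\sum_{(\nu,x,k)\in E}2^{-k}<\infty$.
\end{claim}

\begin{proof}
Fix $\nu$, and write $u=u^\nu$, $B=B^\nu$, $d=d_\nu$. A \emph{run} is a maximal interval of valid stages on which $x_\nu(t)$ is defined and constant. Every triple $(\nu,x,k)\in E$ arises from a stage in some run.

Consider a run with value $x$ that has a last stage $t$, and suppose that $t+1$ is valid. Then $B_{t+1}\uh(x+1)\ne B_t\uh(x+1)$, since otherwise $x_\nu(t+1)=x$. So the least change $x_{t+1}$ of $B$ at stage $t+1$ is at most $x$. Let $k=k_u(x,t)$. By monotonicity, $c_u(x_{t+1},t+1)\ge2^{-\fl{k/2}}$. The triples arising from this run have the form $(\nu,x,k')$ with $k'\ge\max(k,d)$. Their total weight is therefore at most
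\[ 2^{1-\max(k,d)}\le2^{1-\fl{d/2}}\,2^{-\fl{k/2}}\le2^{1-\fl{d/2}}\,c_u(x_{t+1},t+1). \]
Different runs are charged in this way to different valid stages. At most one run is not of the kind just considered, and its triples have total weight at most $2^{1-d}$.

Hence the triples belonging to $\nu$ have weight at most $2^{1-\fl{d/2}}(d+1)$ if $\nu$ is not the root, and at most $2(M_0+1)$ if it is. The claim follows because $\sum_d(d+1)^2\,2^{1-\fl{d/2}}<\infty$.
\end{proof}

\begin{claim}\label{cl:error}
Let $(\sigma,\tau)$ be an axiom, and suppose that $x$ is least with $\tau(x)\ne A(x)$. Then $\sigma$ extends the string attached to some triple $(\mu,x,k)\in E$.
\end{claim}

\begin{proof}
Let $\nu$ and $t$ witness that $(\sigma,\tau)$ is an axiom. For each node $\mu\subseteq\nu$, the stage $t$ is valid for $\mu$ and $x_\mu(t)=x$. Let $k=k_{u^\nu}(x,t)$. Since $k\le x<|\sigma|$, the string $\sigma$ extends $u^\nu_t\uh k=u^\nu_x\uh k$.

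If $k\ge d_\nu$, then $(\nu,x,k)\in E$ and we are done. Suppose that $k<d_\nu$. Through stage $t$, the sequences $u^\nu$ and $u^{\nu^-}$ agree on their first $k+1$ bits. So $k_{u^{\nu^-}}(x,t)=k$ and $u^{\nu^-}_x\uh k=u^\nu_x\uh k$, and we repeat the argument with $\nu^-$. The root has depth $0$, so this process ends with a triple in $E$.
\end{proof}

\begin{claim}\label{cl:true}
For infinitely many $n$, the pair $(Z\uh n,A\uh n)$ is an axiom.
\end{claim}

\begin{proof}
By the hypotheses, $\nu=(e_1,d_1,\dots,e_m,d_m)$ is a node, $u^\nu=y^m$, and every $t\ge d_m$ is valid for $\nu$. Let $n=d_{m+1}$. For large $t$ we have $y^m_t\uh n=Z\uh n$, and $B^l_t\uh n=A\uh n$ for all $l\le m$.
\end{proof}

By Facts \ref{fact:sjt}(1) and \ref{fact:K}(1), the random set $Z$ is random relative to $A$. So by Claim \ref{cl:weight}, $Z$ extends the attached string for only finitely many triples in $E$. Let $x^*$ exceed the middle entries of these triples. By Claim \ref{cl:error}, if $(\sigma,\tau)$ is an axiom with $\sigma\subset Z$ and $\tau\supseteq A\uh x^*$, then $\tau\subset A$. By Claim \ref{cl:true}, there are such axioms of unbounded length. Searching for them computes $A$ from $Z$. This completes the proof of Proposition \ref{prop:cover}.

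\section{An exact pair for the strongly jump-traceable degrees}\label{sec:single}

In this section we prove Theorem \ref{thm:single}. Each step of the construction passes one more Demuth test and offers two relatively random ways of continuing. A set that is not $K$-trivial cannot be computed along both. The $K$-trivial sets are dealt with at the end, by Lemma \ref{lem:demuth}.

\subsection{Paths through Demuth classes}

A \emph{Demuth class} is the complement of $\bigcup_n\cU_n$, for some Demuth test $\seq{\cU_n}$. Demuth classes are closed, and every $\Pi^0_1$ class is one, since there is no restriction on $\lambda\cU_0$. The intersection of two Demuth classes is a Demuth class. Indeed, given tests $\seq{\cU_n}$ and $\seq{\cV_n}$, take $\cU_0\cup\cU_1\cup\cV_0\cup\cV_1$ as the $0$th component, and $\cU_{n+1}\cup\cV_{n+1}$ as the $n$th for $n\ge1$.

The first lemma is known (see \cite{BHMN}); we include the short proof.

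\begin{lemma}\label{lem:density}
If $Y$ is a random member of a $\Pi^0_1$ class $\cQ$, then
\[ \limsup_d\lambda(\cQ\mid Y\uh2d)=1. \]
\end{lemma}

\begin{proof}
Adding one bit to a string at most doubles the conditional measure of the complement of $\cQ$. So it suffices to show that $\limsup_k\lambda(\cQ\mid Y\uh k)=1$. Suppose instead that $\lambda(\cQ\mid Y\uh k)<q$ for all $k\ge k_0$, where $q<1$ is rational. Let $\seq{\cQ_s}$ be the usual decreasing clopen approximation to $\cQ$, and let $\cU_0=[Y\uh k_0]$. Given $\cU_n$, generated by a prefix-free c.e.\ set of strings of length at least $k_0$, do the following for each generator $\sigma$. Wait for an $s$ with $\lambda(\cQ_s\mid\sigma)<q$, and then put $\cQ_s\cap[\sigma]$ into $\cU_{n+1}$, as a finite prefix-free set of extensions of $\sigma$. Then $\lambda\cU_n\le q^n$ and $Y\in\bigcap_n\cU_n$, which contradicts the randomness of $Y$.
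\end{proof}

The next lemma adapts the usual construction of a set passing a given Demuth test (compare \cite[Theorem 3.6.25]{Nbook}).

\begin{lemma}\label{lem:paths}
Let $\cC$ be a Demuth class, $\seq{\cU_n}$ a Demuth test, and $\rho\in(0,1]$ a rational. Put $\cC_d=\cC\setminus\bigcup_{n\ge2d}\cU_n$. There are uniformly $\w$-c.a.\ sets $X^j_\sigma\supset\sigma$, for $j<2$ and $\sigma\in2^{<\w}$, such that whenever $\lambda(\cC_{|\sigma|}\mid\sigma)\ge\rho$:
\begin{enumerate}
\item $\lambda(\cC_{|\sigma|}\mid X^j_\sigma\uh k)\ge\rho^2/2$ for both $j<2$ and all $k\ge|\sigma|$;
\item $X^0_\sigma$ and $X^1_\sigma$ are random, and every set computable from both is $K$-trivial.
\end{enumerate}
Indices for the approximations can be found effectively from the data.
\end{lemma}

\begin{proof}
Take $b$ with $\lambda\cS_b\ge1-\rho^2/4$, and consider the closed classes
\[ \cD_\sigma=\{U\oplus V\in\cS_b:\sigma U,\sigma V\in\cC_{|\sigma|}\}. \]

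We first check that $\lambda(\cD_\sigma\mid\tau)$ can be estimated to within $2^{-n}$ by a truth-table reduction to $\ES'$, uniformly in $\sigma$, $\tau$, and $n$. Ignore the components with index above $|\sigma|+|\tau|+n+3$ in the two tests that define $\cC_{|\sigma|}$. This changes the conditional measure by at most $2^{-n-1}$. What remains is a $\Pi^0_1$ class whose index is an $\w$-c.a.\ function of $(\sigma,\tau,n)$. For each version of that index, round the conditional measure of the clopen approximations up to a multiple of $2^{-n-1}$. The rounded value changes at most $2^{n+1}$ times. So the resulting estimate is $\w$-c.a., with values in a computably given finite set, as required.

Define a set $T_\sigma$ bit by bit. Given $\tau=T_\sigma\uh k$, estimate $\lambda(\cD_\sigma\mid\tau0)$ and $\lambda(\cD_\sigma\mid\tau1)$ to within $\rho^22^{-k-4}$. Follow the larger estimate, choosing $0$ in case of a tie. The two true values have average $\lambda(\cD_\sigma\mid\tau)$, so this step lowers the conditional measure by at most $\rho^22^{-k-3}$. The total loss is at most $\rho^2/4$. The sets $T_\sigma$ are uniformly truth-table reducible to $\ES'$, and hence uniformly $\w$-c.a. Let $X^j_\sigma$ be $\sigma$ followed by $\pi_jT_\sigma$.

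Suppose that $\lambda(\cC_{|\sigma|}\mid\sigma)\ge\rho$. Then $\lambda\cD_\sigma\ge3\rho^2/4$. So for every $k$,
\[ \rho^2/2\le\lambda(\cD_\sigma\mid T_\sigma\uh2k)\le\prod_{j<2}\lambda\bigl(\cC_{|\sigma|}\mid X^j_\sigma\uh(|\sigma|+k)\bigr). \]
Both factors are at most $1$, which gives (1). Since $\cD_\sigma$ is closed, $T_\sigma\in\cD_\sigma\subseteq\cS_b$. Now (2) follows from Fact \ref{fact:K}(2).
\end{proof}

Fix uniform $\w$-approximations $\seq{X^j_{\sigma,t}}_t$ to these sets, with $X^j_{\sigma,t}\supset\sigma$ for all $t$. For an $\w$-approximation $y$ with limit $Y$, the formula
\begin{equation}\label{eq:fan}
(F_j)^d_t=X^j_{y_t\uh d,\,t}
\end{equation}
defines a fan $F_j$ over $y$, whose $d$th member has limit $X^j_{Y\uh d}$. Also, if $F$ is any fan over $y$ and $l<2$, then
\[ F[l]=\seq{\pi_lF^{2d}}_{d<\w} \]
is a fan over $\pi_ly$. Here $\pi_l$ is applied to each term of an approximation.

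\subsection{Construction}

We may assume that $\cA$ is nonempty. Let $\seq{\cU^m_n}_n$, for $m\ge1$, list all Demuth tests. Let $(A_m,\Psi_m)$, for $m\ge1$, list all pairs consisting of a member of $\cA$ and a Turing functional. At the end of step $m$ we will have:
\begin{itemize}
\item a number $d_m$, and an $\w$-approximation $y^m$ with a random limit $Y^m$;
\item a Demuth class $\cC^m$ and a rational $\rho_m>0$ such that $\lambda(\cC^m\mid Y^m\uh k)\ge\rho_m$ for almost all $k$;
\item a $\Pi^0_1$ class $\cQ^m$ containing $Y^m$.
\end{itemize}
Let $y^0$ be an $\w$-approximation to a random set, such as $\Omega$. Let $d_0=0$, $\rho_0=1$, and $\cC^0=\cQ^0=2^\w$.

For each $i$ and each $l<2$, we try to make $W_i\leT\pi_lZ$ by means of Proposition \ref{prop:cover}. The proposition will be applied to the approximations $\pi_ly^i,\pi_ly^{i+1},\dots$ and the depths $0,d_{i+1},d_{i+2},\dots$. The index $i$ is \emph{active} from step $i+1$ on, until it is \emph{dropped}.

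Step $m\ge1$ has three parts.

\smallskip
\noindent\emph{The fans.} Apply Lemma \ref{lem:paths} to $\cC=\cC^{m-1}\cap\cQ^{m-1}$, the test $\seq{\cU^m_n}_n$, and $\rho=\rho_{m-1}/2$. Let $\cC_d$ and $X^j_\sigma$ be as in that lemma, and let $F_0,F_1$ be the fans over $y^{m-1}$ given by \eqref{eq:fan}. For each active $i$ and all $j,l<2$, choose a pair that suits $W_i$ and $F_j[l]$, together with indices. If one of these four pairs does not exist, drop $i$.

\smallskip
\noindent\emph{The depth.} For each $i$ that is still active and all $j,l<2$, regard $F_j[l]$ and its pair as the next entries in the sequence being built for $i$ and $l$. Condition (3) of Proposition \ref{prop:cover} then gives a lower bound for $d_m$. Choose $d_m>d_{m-1}$ above these finitely many bounds, such that
\begin{equation}\label{eq:room}
\lambda(\cC_{2d_m}\mid Y^{m-1}\uh2d_m)>\rho.
\end{equation}
To see that this is possible, condition on $Y^{m-1}\uh2d$. The class $\cC^{m-1}$ then has measure at least $2\rho$ for almost all $d$. The class $\bigcup_{n\ge4d}\cU^m_n$ has measure at most $2^{1-2d}$. By Lemma \ref{lem:density}, the complement of $\cQ^{m-1}$ has measure below $\rho/2$ for infinitely many $d$.

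\smallskip
\noindent\emph{The choice of path.} Let $\sigma=Y^{m-1}\uh2d_m$. Ask whether there are $j<2$ and $n$ such that $X^j_\sigma$ lies in the $\Pi^0_1$ class
\[ \{X:\neg\,(\Psi_m^X(n)\conv=A_m(n))\}. \]
If so, fix such $j$ and $n$, and let $\cQ^m$ be this class. If not, let $j=0$ and $\cQ^m=2^\w$. Finally, put
\[ y^m=F_j^{2d_m},\qquad\cC^m=\cC_{2d_m},\qquad\rho_m=\rho^2/2. \]
Then $Y^m=X^j_\sigma$. The required properties hold by \eqref{eq:room} and Lemma \ref{lem:paths}. The sequences for the active indices are extended using this value of $j$.

\smallskip
At the end, let $Z=\bigcup_mY^m\uh2d_{m+1}$. Thus $Z=\lim_mY^m$.

\subsection{Verification}

\begin{claim}\label{cl:dem}
$Z\in\cC^m\cap\cQ^m$ for all $m$, and $Z$ is Demuth random.
\end{claim}

\begin{proof}
The class $\cC^m$ is closed and meets every neighborhood of $Y^m$, so $Y^m\in\cC^m$. Also $\cC^{m+1}\subseteq\cC^m\cap\cQ^m$. So the closed class $\cC^m\cap\cQ^m$ contains $Y^{m'}$ for all $m'>m$, and hence contains $Z$. In particular, $Z\notin\cU^m_n$ for all $m\ge1$ and $n\ge4d_m$.
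\end{proof}

\begin{claim}
Every strongly jump-traceable set is computable from both halves of $Z$.
\end{claim}

\begin{proof}
By Fact \ref{fact:sjt}(2), it suffices to consider a strongly jump-traceable c.e.\ set $W_i$. By Lemma \ref{lem:suit}, $i$ is never dropped. Fix $l<2$. For $m>i$, the approximation $\pi_ly^m$ is the $d_m$th member of the fan $F_j[l]$ selected at step $m$. So the sequence built for $i$ and $l$ satisfies the hypotheses of Proposition \ref{prop:cover}. Its limit is $\bigcup_{m\ge i}(\pi_lY^m)\uh d_{m+1}=\pi_lZ$, which is random by Claim \ref{cl:dem}. Hence $W_i\leT\pi_lZ$.
\end{proof}

\begin{claim}
Suppose that $A$ is computable from both halves of $Z$, or that $A\in\cA$ and $A\leT Z$. Then $A$ is strongly jump-traceable.
\end{claim}

\begin{proof}
In the first case, $A$ is $K$-trivial by Fact \ref{fact:K}(2). In the second, take $m$ with $A=A_m=\Psi_m^Z$. Since $Z\in\cQ^m$, the question asked in the last part of step $m$ had a negative answer. So both $X^0_\sigma$ and $X^1_\sigma$ compute $A$, and $A$ is $K$-trivial by Lemma \ref{lem:paths}(2). In either case $A$ is superlow and $A\leT Z$, so Lemma \ref{lem:demuth} applies.
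\end{proof}

\begin{claim}
If $\cA$ is the class of $\Delta^0_3$ sets, then the construction can be carried out with oracle $\ES'''$.
\end{claim}

\begin{proof}
The oracle $\ES''$ can list indices for all Demuth tests, including the bounds on their changes. The fans are obtained effectively from the earlier data.

The statement that given indices and a given $M$ provide a pair $(B,M)$ suiting $W_i$ and a given fan is $\Pi^0_2$. Indeed, totality of $B$ is $\Pi^0_2$, and the bound on the cost is then $\Pi^0_1$. That bound forces $B$ to converge, since each change of $B_s(x)$ at a stage $s>x$ costs at least $2^{-x}$. Its limit is then $W_i$ exactly if $\forall x\,\forall s\,\exists t>s\;B_t(x)=W_{i,t}(x)$. So $\ES'''$ can decide whether a suitable pair exists, and find one if it does.

The left side of \eqref{eq:room} is a real number uniformly computable in $\ES'$, so we can search for $d_m$.

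Finally, let the $A_m$ range over all partial $\ES''$-computable functions. In the last part of step $m$, consider only $n\in\dom A_m$. This makes no difference when $A_m$ is a set. Since $X^j_\sigma\leT\ES'$ uniformly, the question asked is $\Sigma^0_1(\ES'')$, and $\ES'''$ can answer it.
\end{proof}

This completes the proof of Theorem \ref{thm:single}.

\smallskip
We end with two questions that our results leave open. Proposition \ref{prop:sharp} uses Demuth randomness, and we do not know whether some Martin-L\"of random $Z\leT\ES''$ has exactly the c.e.\ strongly jump-traceable sets as its c.e.\ lower cone. We also do not settle the question from \cite{GT} of whether each individual strongly jump-traceable c.e.\ set lies below a $\Delta^0_2$ Demuth random set.

\end{document}
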